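\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\KP}{\mathsf{KP}}
\newcommand{\KPI}{\mathsf{KPI}}
\newcommand{\ZFCm}{\mathsf{ZFC}^-}
\newcommand{\Coll}{\textsf{-Collection}}
\newcommand{\Sep}{\textsf{-Separation}}
\newcommand{\Fnd}{\textsf{-Foundation}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}
\title{Foundation and end extensions of countable models of Kripke-Platek set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $\KP$ for Kripke-Platek Set Theory with foundation restricted to $\Pi_1$ classes. We show that $\KP$ does not prove $\Sigma_1\Fnd$ and, more generally, that for every $n$ the theory $\KP+\textsf{Infinity}+\mathsf{AC}+\Pi_n\Coll+\Pi_{n+1}\Fnd$ does not prove $\Sigma_{n+1}\Fnd$. This completes the determination of the implications between the L\'{e}vy fragments of collection, separation and foundation in the absence of \textsf{Powerset}. Our models are countable, and each satisfies a formula with one parameter that fails in all of its proper $\Sigma_n$-elementary end extensions to models of $\KP$. So the end extension theorems of Barwise, Ressayre and McKenzie, read with parameters, fail when $\Sigma_{n+1}\Fnd$ is replaced by $\Pi_{n+1}\Fnd$. The Truncation Lemma also fails for $\KP$. In the other direction, we prove that every countable model of $\KP$ has an end extension that satisfies $\KP$ and in which one set contains all of the old sets. Finally, we answer a question of Zambella by showing that $\KP$ with foundation only for sets does not prove $\Delta_0\Fnd$.
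\end{abstract}

\section{Introduction}

The Keisler-Morley Theorem \cite{km68} on elementary end extensions has two descendants for weak set theories. The first, due to Kaufmann \cite{kau81}, provides a proper $\Sigma_{n+1}$-elementary end extension of any countable model of $\KP+\Pi_n\Coll$, where $n \geq 1$. It gives little control over the theory of the extension: McKenzie \cite{mck24, mck25} shows that it can be impossible to retain even $\Pi_{n-1}\Coll$. The second, due to Barwise \cite{bar75} and calibrated by Ressayre \cite{res87} and McKenzie \cite{mck24}, gives up one level of elementarity and in return preserves any recursively enumerable theory. It assumes that the model satisfies $\Sigma_{n+1}\Fnd$. Similarly, the proof of the Truncation Lemma, which says that the well-founded part of a model is admissible, uses $\Sigma_1\Fnd$ \cite{em21}. However, the scheme that supports definitions by recursion, and the one that Mathias \cite{mat01} includes in $\KP$, is $\Pi_1\Fnd$. This leaves two questions. Does $\Pi_{n+1}\Fnd$ imply $\Sigma_{n+1}\Fnd$ over $\KP+\Pi_n\Coll$? If not, what remains of the theory of end extensions?

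The corresponding schemes of arithmetic are equivalent \cite{pk78}. In set theory, Ressayre \cite{res87} shows that $\Sigma_{n+1}\Fnd$ does not imply $\Pi_{n+1}\Fnd$. For the converse, the results known to us are all positive and all use extra axioms. See \cite{flw16} for $\mathsf{V=L}$. Rathjen \cite{rat20}, and Enayat and McKenzie \cite{em22}, prove the analogous implication for Power Kripke-Platek Set Theory. McKenzie \cite{mck24} shows that if $n \geq 1$ and \textsf{Powerset} holds, then $\Pi_n\Coll+\Pi_{n+1}\Fnd$ even implies $\Sigma_{n+1}\Sep$. As far as we know, the general question has been open for every $n$, including the case of $\KP$ itself.

In sections \ref{sec:systems} and \ref{sec:foundation} we show that the implication fails for every $n$, even in $\omega$-models of the Axiom of Choice (Theorem \ref{Th:Main}). It follows that, without \textsf{Powerset}, the only implications between the L\'{e}vy fragments of collection, separation and foundation are the familiar ones (Theorem \ref{Th:Diagram}). In section \ref{sec:limitations} we show that the same models refute the Truncation Lemma for $\KP$, and that they have no proper $\Sigma_n$-elementary end extensions at all that satisfy $\KP$ and preserve a certain formula with one parameter (Theorem \ref{Th:DeadEnd}). In section \ref{sec:building} we show that $\KP$ itself can nevertheless always be preserved: every countable model of $\KP$ is contained in a single set of some end extension satisfying $\KP+\Sigma_1\Fnd$ (Theorem \ref{Th:Positive}). Section \ref{sec:zambella} answers a question of Zambella \cite{zam98}, recorded as open in \cite[Question 5.4]{mck26}, about the bottom of the foundation hierarchy.

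Our constructions draw on several earlier ideas. Taking the union of an increasing chain along a cut in a nonstandard model is Ressayre's method; we use a decreasing chain. Unions of chains of models of $\ZFCm$ are used by Zarach \cite{zar96} to violate collection, and trees of generic objects are used by Friedman, Gitman and Kanovei \cite{fgk19} to violate dependent choice. Forcing independent statements at a prescribed level of definability goes back to Harrington and is developed for second-order arithmetic by Kanovei and Lyubetsky \cite{kl20}. By working in $H(\omega_2)$ with a parameter we can use a simpler device, a variant of the usual forcing that adds a Kurepa tree, combined with back-and-forth trees like those of Hirschfeldt and White \cite{hw02}. Section \ref{sec:building} adapts the indicators and semiregular cuts of Kirby and Paris \cite{kp77} to the ordinals.

\section{Background} \label{sec:background}

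Our notation follows \cite{mck24}, and our metatheory is $\mathsf{ZFC}$. For a class of formulae $\Gamma$, the schemes $\Gamma\Sep$ and $\Gamma\Coll$ are the restrictions of the usual schemes to $\Gamma$. The scheme $\Gamma\Fnd$ says that every nonempty class defined by a formula in $\Gamma$ has an $\in$-minimal element, and $\textsf{Set}\Fnd$ says this of every nonempty set. All schemes allow parameters. The axiom $\mathsf{TCo}$ says that every set has a transitive superset. We take $\mathsf{AC}$ to say that every set can be well-ordered.
\begin{itemize}
\item $\KP_-$ has the axioms \textsf{Extensionality}, \textsf{Emptyset}, \textsf{Pair}, \textsf{Union}, $\textsf{Set}\Fnd$, $\Delta_0\Sep$ and $\Delta_0\Coll$.
\item $\KP$ is $\KP_-+\Pi_1\Fnd$, and $\KPI$ is $\KP+\textsf{Infinity}$.
\item $\mathsf{B}$ is $\KP_-+\mathsf{TCo}+\textsf{Infinity}$. This is the theory $\mathsf{M}^-+\Delta_0\Coll$ of \cite{mck24}.
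\item $\ZFCm$ is $\mathsf{B}+\textsf{Separation}+\textsf{Collection}+\mathsf{AC}$.
\end{itemize}
Over $\mathsf{B}$, $\Pi_n\Coll$ implies $\Sigma_{n+1}\Coll$ and $\Delta_{n+1}\Sep$ (see \cite[\S 2]{mck24}). The theory $\KP$ proves $\mathsf{TCo}$, $\Sigma_1\Coll$ and $\Delta_1\Sep$, and it supports proof by $\Sigma_1$ induction and definition by $\Sigma_1$ recursion. In particular, it defines the transitive closure $\mathsf{TC}(x)$, the rank $\rho(x)$, a $\Delta_1$ satisfaction relation for set structures for which first-order logic is sound, and the set $\mathsf{Def}(X)$ of subsets of $X$ that are definable with parameters in $\langle X, \in \rangle$ (see \cite{bar75, mat01} and \cite[\S 2]{mck24}).

If $a$ is a point of a structure $\cM=\langle M, \in^\cM \rangle$, then $a^*=\{x \in M \mid x \in^\cM a\}$. An extension $\cN$ of $\cM$ is an {\bf end extension} if it adds no new members to any $a \in M$. We write $\prec_n$ for $\Sigma_n$-elementary substructure, and $\cM \prec_{e,n} \cN$ if in addition $\cN$ is an end extension of $\cM$. Every end extension is $\Sigma_0$-elementary. An end extension $\cN$ {\bf covers} $\cM$ if $M \subseteq d^*$ for some $d \in N$. We write $\mathrm{WF}(\cM)$ for the well-founded part of $\cM$, and call an ordinal of $\cM$ {\bf standard} if it lies in $\mathrm{WF}(\cM)$. An {\bf $\omega$-model} is a model of \textsf{Infinity} whose natural numbers are all standard.

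The following is \cite[Theorem 2.15]{res87} for $n=0$, and is proved in \cite[\S 4]{mck24} for $n \geq 1$.

\begin{theorem} \label{Th:Barwise}
(Barwise, Ressayre, McKenzie) Let $n \in \omega$. Let $\cM$ be a countable model of $\KP+\Pi_n\Coll+\Sigma_{n+1}\Fnd$ and let $T$ be a recursively enumerable theory true in $\cM$. Then there is $\cN \models T$ with $\cM \prec_{e,n} \cN$ and $M \neq N$. \qed
\end{theorem}

The proof uses a constant for each point of $\cM$, so it applies unchanged if $T$ mentions finitely many parameters from $M$.

We write $\cO$ for the set of indices of recursive well-orderings of $\omega$, which is a complete $\Pi^1_1$ set. We will use the following basis theorem (see \cite[\S III.1]{sac90}).

\begin{theorem} \label{Th:Gandy}
(Gandy) Every nonempty $\Sigma^1_1$ set of reals has a member $Z$ such that $Z$ is recursive in $\cO$ and $\cO$ is not hyperarithmetical in $Z$. \qed
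\end{theorem}

\section{Building partially-elementary chains} \label{sec:systems}

This section constructs a family of transitive models of $\ZFCm$ in which countably many $\Sigma_{n+1}$ statements can be made true independently of one another, without changing any $\Sigma_n$ fact.

\begin{definition}
Let $\theta(i,y,z)$ be a $\Pi_n$-formula. A {\bf $\theta$-system} consists of a set $w$ of rank less than $\omega+\omega$ and a family $\langle H_Y \mid Y \subseteq \omega \rangle$ of transitive sets containing $w$ such that:
\begin{itemize}
\item[(S1)] each $H_Y$ satisfies $\ZFCm+$ ``$\mathcal{P}(\omega)$ exists and every set injects into it'';
\item[(S2)] if $Y \subseteq Z$, then $H_Y \prec_n H_Z$;
\item[(S3)] for $i \in \omega$, $H_Y \models \exists y\, \theta(i,y,w)$ if and only if $i \in Y$, and in this case there is a witness of rank less than $\omega+\omega$.
\end{itemize}
\end{definition}

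\begin{theorem} \label{Th:System}
For every $n \in \omega$ there is a $\Pi_n$-formula $\theta$ such that some forcing extension contains a $\theta$-system.
\end{theorem}

After a preliminary forcing we may assume $\mathsf{CH}$, and we do so for the rest of this section. A {\bf forest} is a disjoint union $F$ of rooted trees of finite height, together with a labelling $\ell: F \longrightarrow \omega$. Isomorphisms must preserve labels. An {\bf edge} is a pair $\langle a,b \rangle$ where $a$ is the parent of $b$. The {\bf cone} at $a$ consists of $a$ and its descendants. All forests and sets of nodes are taken from the ground model.

We will add a function $x_a: \omega_1 \longrightarrow \omega_1$ for each node $a$, together with a sequence of guesses that is correct unboundedly often about every pair of functions except those coming from edges.

\begin{definition}
Let $F$ be a forest. A condition in $\PP_F$ is a triple $p=\langle \delta_p, d_p, x_p \rangle$ such that:
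\begin{itemize}
\item[(i)] $1 \leq \delta_p < \omega_1$;
\item[(ii)] $d_p$ is a function on $\delta_p+1$, and each $d_p(\beta)$ is a pair of functions from $\beta$ to $\omega_1$;
\item[(iii)] $x_p$ is a function on a countable set $s_p \subseteq F$, and each $x_p(a)$ is a function from $\delta_p$ to $\omega_1$ with $x_p(a)(0)=\ell(a)$.
\end{itemize}
We put $q \leq p$ if $d_q \supseteq d_p$, $s_q \supseteq s_p$, $x_q(a) \supseteq x_p(a)$ for all $a \in s_p$, and
\begin{equation} \label{eq:avoid}
d_q(\beta) \neq \langle x_q(a) \res \beta, x_q(b) \res \beta \rangle
\end{equation}
whenever $\delta_p < \beta \leq \delta_q$ and $\langle a,b \rangle$ is an edge with $a,b \in s_p$.
\end{definition}

For $X \subseteq F$, let $\PP_X=\{p \in \PP_F \mid s_p \subseteq X\}$ and $p \res X=\langle \delta_p, d_p, x_p \res X \rangle$. The map $p \mapsto p \res X$ preserves order, and $p \leq p \res X$.

\begin{lemma} \label{Th:ForcingFacts}
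\begin{itemize}
\item[(I)] $\PP_F$ is countably closed and has the $\omega_2$-chain condition.
\item[(II)] If $p \in \PP_F$, $q \in \PP_X$ and $q \leq p \res X$, then $p$ and $q$ are compatible. Hence $\PP_X$ is a complete suborder of $\PP_F$.
\end{itemize}
\end{lemma}

\begin{proof}
(I) Given a descending $\omega$-sequence of conditions, take coordinatewise unions. If the supremum $\delta$ of the heights is not attained, we must also choose $d(\delta)$, and (\ref{eq:avoid}) excludes only countably many values. Given $\omega_2$ conditions, $\mathsf{CH}$ and the $\Delta$-system Lemma provide two of them, $p$ and $q$, such that $d_p=d_q$ and $x_p$ agrees with $x_q$ on $s_p \cap s_q$. Then $\langle \delta_p, d_p, x_p \cup x_q \rangle$ extends both.

(II) Choose $\nu<\omega_1$ that is not a value of any function occurring in $d_q$. For each $a \in s_p \setminus X$, extend $x_p(a)$ to length $\delta_q$ with constant value $\nu$, and add these functions to $q$. The result extends $q$. It also extends $p$: (\ref{eq:avoid}) holds for edges inside $X$ because $q \leq p \res X$, and for the other edges by the choice of $\nu$.
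\end{proof}

Any node can be added to a condition. A condition can also be lengthened, by extending its functions with arbitrary values other than $1$ and using pairs of functions with constant value $1$ as the new guesses. So a generic filter $G \subseteq \PP_F$ yields a sequence $D=\bigcup_{p \in G} d_p$ of length $\omega_1$ and pairwise distinct functions $x_a: \omega_1 \longrightarrow \omega_1$ for $a \in F$. By Lemma \ref{Th:ForcingFacts}, cardinals are preserved and no reals are added. For $X \subseteq F$, let
\[
H[X]=H(\omega_2)^{V[G \cap \PP_X]}.
\]
Each $H[X]$ contains $D$ and satisfies the theory in (S1). Every element of $H[X]$ is coded by a subset of $\omega_1$. By the chain condition, it therefore has a $\PP_{X'}$-name for some $X' \subseteq X$ of size at most $\omega_1$.

Call a pair $\langle u,v \rangle$ of functions from $\omega_1$ to $\omega_1$ {\bf free} if $D(\beta) \neq \langle u \res \beta, v \res \beta \rangle$ for all sufficiently large $\beta<\omega_1$. This is a $\Delta_0$ property with parameters $D$ and $\omega_1$.

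\begin{lemma} \label{Th:Free}
In $V[G]$, the free pairs are exactly the pairs $\langle x_a,x_b \rangle$ where $\langle a,b \rangle$ is an edge of $F$.
\end{lemma}

\begin{proof}
These pairs are free by (\ref{eq:avoid}). Suppose that $p_0$ forces that $\langle \dot{u},\dot{v} \rangle$ is a pair of functions from $\omega_1$ to $\omega_1$ different from all of them. Using countable closure, choose $p_0 \geq p_1 \geq \cdots$ with strictly increasing heights $\delta_m$ such that $p_{m+1}$ decides $\dot{u} \res \delta_m$ and $\dot{v} \res \delta_m$ and, for each edge $\langle a,b \rangle$ inside $s_{p_m}$, forces that $\langle \dot{u},\dot{v} \rangle$ and $\langle \dot{x}_a,\dot{x}_b \rangle$ differ below $\delta_{m+1}$. Let $\delta=\sup_m \delta_m$. Take the union of the $p_m$, and let $d(\delta)$ be the value decided for $\langle \dot{u} \res \delta,\dot{v} \res \delta \rangle$. This choice respects (\ref{eq:avoid}), so we obtain a common extension of the $p_m$. It forces $D(\delta)=\langle \dot{u} \res \delta,\dot{v} \res \delta \rangle$. This can be done below any extension of $p_0$ and with $\delta$ arbitrarily large. So $p_0$ forces that $\langle \dot{u},\dot{v} \rangle$ is not free.
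\end{proof}

Write $F \sqsubseteq F'$ if $F$ is a subforest of $F'$ that contains all of the roots and is closed under parents. A {\bf new cone} is the cone at a node $a \in F' \setminus F$ whose parent is in $F$. An {\bf old sibling} of this cone is a cone of $F'$, at a node with the same parent as $a$, that lies entirely in $F$. An old sibling cannot contain the parent of a new cone. It follows that distinct old siblings are disjoint, even if they belong to different new cones.

\begin{lemma} \label{Th:Duplicates}
Suppose that $F \sqsubseteq F'$ and every new cone has $\omega_2$ old siblings that are isomorphic to it. Then $\PP_{F'}$ forces $H[F] \prec H[F']$.
\end{lemma}

\begin{proof}
We verify the Tarski-Vaught criterion. Let $G$ be generic and suppose that $H[F'] \models \psi(u,v)$, where $v \in H[F]$. Choose $X \subseteq F'$ of size at most $\omega_1$, a $\PP_X$-name $\dot{u}$ for $u$, a $\PP_{X \cap F}$-name $\dot{v}$ for $v$, and $p \in G \cap \PP_X$ that forces, in $\PP_{F'}$, that $H(\omega_2) \models \psi(\dot{u},\dot{v})$.

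Let $q \in \PP_{F'}$ with $q \leq p \res F$. To the new cones that meet $X$, assign distinct isomorphic old siblings that are disjoint from $X \cup s_q$. Let $\pi$ be the automorphism of $F'$ that exchanges each of these cones with its assigned sibling and fixes everything else. Then $\pi$ acts on $\PP_{F'}$, fixes $X \cap F$ pointwise and maps $X$ into $F$. So $\pi\dot{u}$ is a $\PP_F$-name, and $\pi p$ forces $H(\omega_2) \models \psi(\pi\dot{u},\dot{v})$. Moreover $(\pi p) \res s_q=p \res F$, so $\pi p$ is compatible with $q$ by Lemma \ref{Th:ForcingFacts}(II). Therefore the conditions forcing that there is a witness in $H[F]$ are dense below $p \res F$, which is in $G$.
\end{proof}

Define labelled trees $\mathsf{A}_k$ and $\mathsf{E}_k$ as follows. The trees $\mathsf{A}_0$ and $\mathsf{E}_0$ are single nodes, labelled $0$ and $1$ respectively. The tree $\mathsf{A}_{k+1}$ is a root labelled $0$ with $\omega_2$ copies of $\mathsf{E}_k$ attached to it. The tree $\mathsf{E}_{k+1}$ is obtained from $\mathsf{A}_{k+1}$ by also attaching $\omega_2$ copies of $\mathsf{A}_k$ to the root.

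\begin{lemma} \label{Th:Sandwich}
Let $k \in \omega$. Suppose that $F \sqsubseteq F'$ and every new cone is a copy of $\mathsf{A}_k$ with $\omega_2$ old siblings that are copies of $\mathsf{E}_k$. Then $\PP_{F'}$ forces $H[F] \prec_k H[F']$.
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ holds because both sets are transitive. Suppose that $F \sqsubseteq F'$ satisfies the hypothesis for $k+1$. Form $F''$ by attaching $\omega_2$ copies of $\mathsf{A}_k$ to the top node of each new cone, which turns that cone into a copy of $\mathsf{E}_{k+1}$. Lemma \ref{Th:Duplicates} applies to $F \sqsubseteq F''$, and the induction hypothesis applies to $F' \sqsubseteq F''$. So, after forcing with $\PP_{F''}$,
\[
H[F] \prec H[F''] \quad \textrm{and} \quad H[F] \subseteq H[F'] \prec_k H[F''].
\]
Hence $H[F] \prec_k H[F']$, and $\Sigma_{k+1}$-formulae pass up from $H[F]$ to $H[F']$. Conversely, a $\Sigma_{k+1}$-formula with parameters in $H[F]$ that holds in $H[F']$ passes up to $H[F'']$ and then down to $H[F]$. The conclusion is absolute to the intermediate extension by $\PP_{F'}$.
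\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:System}]
Let $F_\omega$ have roots $r_i$ for $i \in \omega$, where $r_i$ is labelled $i+2$ and has $\omega_2$ copies of $\mathsf{E}_n$ and $\omega_2$ copies of $\mathsf{A}_n$ attached to it. For $Y \subseteq \omega$, obtain $F_Y$ by deleting the copies of $\mathsf{A}_n$ attached to $r_i$ for each $i \notin Y$. Force with $\PP_{F_\omega}$, which adds no subsets of $\omega$, and let $H_Y=H[F_Y]$. Then (S1) holds, and Lemma \ref{Th:Sandwich} gives (S2).

Let $\chi_0(u)$ be $u(0)=0$, and let $\chi_{k+1}(u)$ be
\[
\forall v\,(\langle u,v \rangle \textrm{ is free} \Rightarrow \neg \chi_k(v)).
\]
Then $\chi_k$ is $\Pi_k$. By Lemma \ref{Th:Free} applied to $F_Y$, and induction on $k$, $\chi_k(x_a)$ is true in $H_Y$ if the cone at $a \in F_Y$ is a copy of $\mathsf{A}_k$, and false if it is a copy of $\mathsf{E}_k$. Let $\theta(i,y,w)$ say that $y$ is a free pair $\langle u,v \rangle$ with $u(0)=i+2$ and $\chi_n(v)$, where $w$ codes $\omega_1$ and $D$. This can be written as a $\Pi_n$-formula, and it has a witness in $H_Y$ exactly when $i \in Y$.

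It remains to lower the ranks. Fix a ground model bijection from $\omega_1$ to $\mathcal{P}(\omega)$ that is the identity on $\omega$. It belongs to every $H_Y$. Use it to copy the ordering of $\omega_1$, the sequence $D$ (viewed as a four-place relation on $\omega_1$) and the functions $x_a$ onto $\mathcal{P}(\omega)$, and read $\theta$ as referring to the copies. Now $w$ and the witnesses have rank less than $\omega+\omega$.
\end{proof}

\section{Fragments of foundation} \label{sec:foundation}

We now place a $\theta$-system inside an ill-founded $\omega$-model and take the union of part of a chain. Fix $n \in \omega$ and let $\theta$ be given by Theorem \ref{Th:System}. The bounds on complexity in the next lemma will not be needed until section \ref{sec:limitations}.

\begin{lemma} \label{Th:Ambient}
There is an $\omega$-model $\cU$ of $\ZFCm+$ ``there is a $\theta$-system'', with underlying set $\omega$, whose elementary diagram is recursive in $\cO$. Moreover, $\cU$ can be chosen so that some ill-founded recursive linear ordering $\lhd$ of $\omega$ is a well-ordering according to $\cU$.
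\end{lemma}

\begin{proof}
In the extension given by Theorem \ref{Th:System}, $H(\kappa)$ satisfies this theory for all large regular $\kappa$, so the theory has a countable $\omega$-model. The elementary diagrams of such models form a $\Sigma^1_1$ set, which by absoluteness is nonempty in $V$. Let $Z$ be a member given by Theorem \ref{Th:Gandy}, and let $\cU$ be the corresponding model. We have $\cO \subseteq \cO^\cU$. Since $\cO^\cU$ is recursive in $Z$, the inclusion is strict. Let $\lhd$ have an index in $\cO^\cU \setminus \cO$.
\end{proof}

Fix such $\cU$ and $\lhd$, and a $\theta$-system $w$, $\langle H_Y \mid Y \subseteq \omega \rangle$ of $\cU$. Let $I$ be the set of $k$ such that $\lhd$ is well-founded below $k$. Then $\omega \setminus I$ is nonempty and has no $\lhd$-least element, so $I$ is not a set of $\cU$.

Part (II) of the next lemma is essentially Ressayre's construction. Part (I) is its mirror image.

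\begin{lemma} \label{Th:Union}
Suppose that, in $\cU$, $\langle W_k \mid k \in \omega \rangle$ is a sequence of transitive models of $\ZFCm$.
\begin{itemize}
\item[(I)] If $W_l \prec_n W_k$ whenever $k \lhd l$, then $\bigcup_{k \notin I} W_k^*$ satisfies $\mathsf{B}+\mathsf{AC}+\Pi_n\Coll+\Pi_{n+1}\Fnd$.
\item[(II)] If $W_k \prec_n W_l$ whenever $k \lhd l$, then $\bigcup_{k \in I} W_k^*$ satisfies $\mathsf{B}+\mathsf{AC}+\Pi_n\Coll+\Sigma_{n+1}\Fnd$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P=\omega \setminus I$ in case (I) and $P=I$ in case (II), and let $\cM$ be the substructure of $\cU$ on $M=\bigcup_{k \in P} W_k^*$. Let $W$ be the union in $\cU$ of all of the $W_k$. Since the $W_k$ form a $\Sigma_n$-elementary chain, $W_k^* \prec_n \cM \prec_n W^*$ for $k \in P$. Also, $M \subseteq W_k^*$ for $k \notin P$. The axioms other than the collection and foundation schemes pass from the $W_k$ to $\cM$. Let $\phi(x,y)$ be a $\Pi_n$-formula with parameters from $M$.

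Suppose that $\cM \models (\forall x \in a) \exists y\, \phi(x,y)$. The set
\[
\{k \in \omega \mid \cU \models (\forall x \in a)(\exists y \in W_k)\, \phi^W(x,y)\}
\]
belongs to $\cU$ and includes $\omega \setminus P$. Since $\omega \setminus P$ is not in $\cU$, it contains some $k \in P$. Moving along the chain within $P$, we may assume that $W_k$ contains $a$ and the parameters. Now \textsf{Collection} in $W_k$ provides a set of witnesses. So $\cM \models \Pi_n\Coll$.

Let $C$ be the class defined in $\cM$ by $\neg \exists y\, \phi(x,y)$ in case (I), and by $\exists y\, \phi(x,y)$ in case (II). Suppose that $C$ is nonempty, and let $t \in M$ be a transitive set that meets it. In $\cU$, define
\[
C_k=\begin{cases}
\{x \in t \mid \neg(\exists y \in W_k)\, \phi^W(x,y)\} & \textrm{in case (I)},\\
\{x \in t \mid (\exists y \in W_k)\, \phi^W(x,y)\} & \textrm{in case (II)}.
\end{cases}
\]
In both cases the sets $C_k$ increase along $\lhd$. We claim that
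\begin{equation} \label{eq:class}
C \cap t^*=\bigcup_{k \in I} C_k^*.
\end{equation}
In case (II) this is immediate. In case (I), $C \cap t^*=\bigcap_{k \notin I} C_k^*$, which includes the right-hand side of (\ref{eq:class}). If $x$ is in this intersection, then $\cU$ has a $\lhd$-least $k$ with $x \in C_k$, and $k \in I$ because $\omega \setminus I$ has no least element. This proves (\ref{eq:class}).

Whenever $C_k$ is nonempty, let $r(k)$ be the least rank of a member of $C_k$. In $\cU$, $r$ is a non-increasing function from a well-ordering to the ordinals, so its range is finite. Since $\cU$ is an $\omega$-model, the range really is finite. Therefore $r \res I$ has a least value, even though $I$ is not in $\cU$. By (\ref{eq:class}), $C \cap t^*$ has a member of least rank, and this is an $\in$-minimal element of $C$.
\end{proof}

For $k \in \omega$, let $Y_k=\{i \in \omega \mid k \unlhd i\}$. Let $\cM_n$ be the substructure of $\cU$ with underlying set
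\[
M_n=\bigcup_{k \notin I} H_{Y_k}^*.
\]
Write $\sigma(i,w)$ for the $\Sigma_{n+1}$-formula $\exists y\, \theta(i,y,w)$. By (S2) and (S3), for all $i \in \omega$,
\begin{equation} \label{eq:sigma}
\cM_n \models \sigma(i,w) \quad \textrm{if and only if} \quad i \notin I.
\end{equation}

\begin{theorem} \label{Th:Main}
For all $n \in \omega$, $\cM_n$ is a countable $\omega$-model of
\[
\KPI+\mathsf{AC}+\Pi_n\Coll+\Pi_{n+1}\Fnd
\]
in which $\Sigma_{n+1}\Fnd$ fails. In particular, $\KP$ does not prove $\Sigma_1\Fnd$.
\end{theorem}

\begin{proof}
The displayed theory holds by Lemma \ref{Th:Union}(I). In $\cU$, $H_\emptyset$ is a transitive model of $\ZFCm$. So it contains $\lhd$ and an isomorphism $f$ from $\lhd$ onto an ordinal. By (\ref{eq:sigma}), $\{f(i) \mid i \in \omega \land \sigma(i,w)\}$ is a nonempty $\Sigma_{n+1}$ class of ordinals of $\cM_n$ with no least element.
\end{proof}

Consider the schemes $\Pi_n\Coll$, $\Sigma_n\Sep$, $\Sigma_n\Fnd$ and $\Pi_n\Fnd$ for $n \geq 1$, which we call {\bf fragments}. Up to equivalence over $\mathsf{B}$, these include every restriction of the three schemes to a L\'{e}vy class that is not already provable in $\mathsf{B}$. The following {\bf basic implications} hold over $\mathsf{B}$:
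\begin{itemize}
\item $\Pi_{n+1}\Coll$ implies $\Pi_n\Coll$;
\item each of $\Pi_n\Coll$ and $\Sigma_{n+1}\Sep$ implies $\Sigma_n\Sep$;
\item each of $\Sigma_n\Sep$, $\Sigma_{n+1}\Fnd$ and $\Pi_{n+1}\Fnd$ implies both $\Sigma_n\Fnd$ and $\Pi_n\Fnd$.
\end{itemize}

\begin{theorem} \label{Th:Diagram}
Let $X$ be a set of fragments and let $S$ be a fragment. Then $\mathsf{B}+X$ proves $S$ if and only if $S$ belongs to $X$ or is reached from a member of $X$ by a chain of basic implications.
\end{theorem}

\begin{proof}
Let $S$ have index $n+1$, and suppose that it is neither in $X$ nor reached from $X$. Then $\mathsf{B}+X$ is a subtheory of $\mathsf{B}+\Pi_n\Coll+S'$, where $S'$ is given below. In each case we name a model of this theory in which $S$ fails. Only the last case is new.
\begin{itemize}
\item If $S$ is $\Pi_{n+1}\Coll$, then $S'$ is \textsf{Separation}. Use $V_\delta$, where $\delta$ is the supremum of the first $\omega$ ordinals $\gamma$ with $V_\gamma \prec_{n+1} V$. These $V_\gamma$ witness $\Pi_n\Coll$ in $V_\delta$. They form an unbounded $\Pi_{n+1}$ class of order type $\omega$, so $\Pi_{n+1}\Coll$ fails.
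\item If $S$ is $\Sigma_{n+1}\Sep$, then $S'$ is \textsf{Foundation}. Gostanian \cite[Theorems 2.1 and 2.2]{gos80} shows that $S$ fails in the least $L_\alpha$ satisfying $\KPI+\Pi_n\Coll$.
\item If $S$ is $\Pi_{n+1}\Fnd$, then $S'$ is $\Sigma_{n+1}\Fnd$. This case is due to Ressayre \cite{res87}. For a model, apply Lemma \ref{Th:Union}(II) with $W_k=H_{\omega \setminus Y_k}$. In the union, $\neg\sigma(i,w)$ defines $\omega \setminus I$, so $S$ fails as in Theorem \ref{Th:Main}.
\item If $S$ is $\Sigma_{n+1}\Fnd$, then $S'$ is $\Pi_{n+1}\Fnd$. Use $\cM_n$. \qedhere
\end{itemize}
\end{proof}

\section{Limitations of the end extension theorems} \label{sec:limitations}

The main result of this section is that Theorem \ref{Th:Barwise}, with one parameter, fails for $\cM_n$. The idea is that $\cM_n$ can define $\cO$, and hence a copy of itself, in a way that persists to its extensions.

\begin{theorem} \label{Th:DeadEnd}
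Let $n \in \omega$. There is a formula $\tau(z)$ such that $\cM_n \models \tau(w)$ and, if $\cM_n \prec_{e,n} \cN$ and $\cN \models \KP+\tau(w)$, then $\cN=\cM_n$.
\end{theorem}

\begin{proof}
Let $\tau_1(w)$ say that the class $\{i \in \omega \mid \sigma(i,w)\}$ has no $\lhd$-least element. Call $\cN$ {\bf suitable} if $\cM_n \prec_{e,n} \cN$ and $\cN \models \KP+\tau_1(w)$. Note that $\cM_n$ is suitable, and that every suitable structure is an $\omega$-model.

Let $\cN$ be suitable. Since $\Sigma_{n+1}$-formulae pass up to $\cN$, $\sigma(i,w)$ holds in $\cN$ for all $i \notin I$. If it held for some $i \in I$, then there would be a $\lhd$-least such $i$, contrary to $\tau_1(w)$. So $\neg\sigma(i,w)$ defines $I$ in $\cN$.

Let $o(e,w)$ say that $e$ is the index of a recursive linear ordering of $\omega$ that is isomorphic to the restriction of $\lhd$ to $\{i \mid i \lhd k\}$, for some $k \in \omega$ with $\neg\sigma(k,w)$. If $\cN \models o(e,w)$, then clearly $e \in \cO$. Conversely, let $e \in \cO$. In $H_\emptyset$, both $\lhd$ and the ordering with index $e$ are well-orderings, so $H_\emptyset$ contains a map comparing them. Since $\lhd$ is really ill-founded, this is an isomorphism from the ordering with index $e$ onto $\{i \mid i \lhd k\}$ for some $k \in I$. Therefore $o(e,w)$ defines $\cO$ in every suitable structure.

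Recall that the underlying set of $\cU$ is $\omega$. For a point $l$ of $\cU$, let $R_l$ be the set of natural numbers that $\cU$ considers to be members of $l$. Let
\[
Q=\{m \in M_n \mid \cU \models m \subseteq \mathcal{P}(\omega)\}.
\]
The set $I$ is $\Pi^1_1$, and the diagram of $\cU$ is recursive in $\cO$. So the set $Q$ and the relations $l \in^\cU m$ and $j \in R_l$ are arithmetical in $\cO$. Substituting $o(\cdot,w)$ for $\cO$ in their definitions, we obtain a formula $\tau_2(w)$ that expresses, in every suitable structure,
\begin{quote}
for every set $X$ of subsets of $\omega$, there is $m \in Q$ with $X=\{R_l \mid l \in^\cU m\}$.
\end{quote}
Let $\tau_3$ say that every set belongs to a transitive set that is in bijection with a set of subsets of $\omega$. Let $\tau$ be $\tau_1 \land \tau_2 \land \tau_3$. Then $\cM_n \models \tau(w)$, using (S1) for $\tau_3$.

Now suppose that $\cN$ is suitable and satisfies $\tau(w)$. By $\tau_2(w)$ and \textsf{Extensionality}, every set of subsets of $\omega$ in $\cN$ belongs to $M_n$. Let $x \in N$. In $\cN$, choose a transitive set $t$ with $x \in t$ and a bijection $f$ from $t$ onto a set $X$ of subsets of $\omega$. Both $X$ and $\{f(u) \oplus f(v) \mid u \in v \in t\}$ belong to $M_n$, where $\oplus$ is the usual pairing of reals. So they belong to $H_{Y_k}$ for some $k \notin I$. The relation on $X$ that they code is extensional and well-founded in $\cN$, and therefore in $H_{Y_k}$. Since $H_{Y_k}$ satisfies $\ZFCm$, it contains an isomorphism from this relation onto a transitive set $t'$. In $\cN$, $t$ and $t'$ are isomorphic transitive sets, so $t=t'$. Hence $x \in M_n$.
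\end{proof}

We do not know whether there is such a model for which the parameter can be omitted.

Enayat and McKenzie \cite[Theorem 3.3]{em21} verify that the well-founded part of a nonstandard model of $\KPI+\Sigma_1\Fnd$ is admissible. The extra hypothesis cannot be removed.

\begin{theorem}
The well-founded part of $\cM_0 \models \KPI$ does not satisfy $\Delta_0\Coll$.
\end{theorem}

\begin{proof}
Let $\psi(i,y)$ be a $\Delta_0$-formula, with parameter $\lhd$, saying that $y$ is an isomorphism from the $\lhd$-predecessors of $i$ onto an ordinal. In $\mathrm{WF}(\cM_0)$, the formula $\psi(i,y)$ has a witness exactly when $i \in I$. Every set of rank less than $\omega+\omega$ in $\cM_0$ is in $\mathrm{WF}(\cM_0)$. So, by (S3),
\[
\mathrm{WF}(\cM_0) \models (\forall i \in \omega) \exists y\,(\psi(i,y) \lor \theta(i,y,w)).
\]
Suppose that $c \in \mathrm{WF}(\cM_0)$ contains a witness for each $i$. By (\ref{eq:sigma}), $I=\{i \in \omega \mid (\exists y \in c)\, \psi(i,y)\}$. This makes $I$ a set of $\cU$, which is a contradiction.
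\end{proof}

Kaufmann \cite{kau81} shows that a model of $\KP+\mathsf{V=L}$ with a proper $\Sigma_{n+1}$-elementary end extension satisfies $\Pi_n\Coll$. Chen \cite{che25} dispenses with $\mathsf{V=L}$ by requiring more of the extension. Theorem \ref{Th:System} shows that some extra requirement is needed at every level.

\begin{corollary}
Let $n \geq 1$. There are countable transitive sets $M \prec N$ of different heights that satisfy $\KPI+\Pi_{n-1}\Coll$ but not $\Pi_n\Coll$.
\end{corollary}

\begin{proof}
In the extension built for Theorem \ref{Th:System}, let $N=\bigcup_{k \in \omega} H_{\{0,\ldots,k\}}$. Each term of this union is a $\Sigma_n$-elementary substructure of $N$ that satisfies \textsf{Collection}, so $N \models \KPI+\Pi_{n-1}\Coll$. By (S3), $N \models (\forall i \in \omega) \exists y\, \theta(i,y,w)$, but no set in $N$ contains witnesses for all $i$. Let $M \prec N$ have size $\omega_1$ and include $\omega_1+1$. Every nonempty set of $N$ is a surjective image of $\omega_1$ in $N$, so $M$ is transitive. Its height is less than $\omega_2$, the height of $N$. The existence of such a pair of transitive sets is a $\Sigma_1$ sentence. By L\'{e}vy-Shoenfield absoluteness, there is a countable such pair in $V$.
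\end{proof}

\section{Building end extensions of models of $\KP$} \label{sec:building}

Theorem \ref{Th:DeadEnd} shows that a countable model of $\KP$ may be unable to pass a true formula on to a proper end extension. We now show that it can always pass on $\KP$ itself.

\begin{theorem} \label{Th:Positive}
Every countable model of $\KP$ is covered by an end extension that satisfies $\KP+\Sigma_1\Fnd$.
\end{theorem}

There are two steps. We first cover the model by a structure that has full foundation, but need not satisfy any collection, and in which there is a long interval of new ordinals. We then find a cut in that interval at which $\KP$ holds.

The following definitions are made in $\KP$. For a function $f: \lambda+1 \longrightarrow \lambda+1$, let $f^\nu$ be its $\nu$th iterate, with suprema taken at limits. For each ordinal $\lambda$, define $\Phi^\lambda_\alpha: \lambda+1 \longrightarrow \lambda+1$ by recursion on $\alpha$:
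\[
\Phi^\lambda_\alpha(\beta)=\min\Big(\lambda,\ \sup\big(\{\beta+1\} \cup \{(\Phi^\lambda_{\alpha'})^{\beta+3}(\beta) \mid \alpha'<\alpha\}\big)\Big).
\]
Induction on $\alpha$ shows that $\Phi^\lambda_\alpha(\beta)$ is non-decreasing in $\alpha$ and $\beta$, that it exceeds $\beta$ if $\beta<\lambda$, and that $\Phi^\lambda_\alpha(\beta)=\min(\lambda,\Phi^{\lambda'}_\alpha(\beta))$ if $\beta \leq \lambda \leq \lambda'$. Write $\Phi_\alpha(\beta)=\eta$ if $\Phi^\lambda_\alpha(\beta)=\eta$ for some, or equivalently all, $\lambda>\eta$. This is a $\Sigma_1$ definition of a partial function.

\begin{lemma} \label{Th:Total}
If $\cM \models \KP$ and $\alpha$ is a standard ordinal of $\cM$, then $\Phi_\alpha$ is total in $\cM$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$ in the metatheory. Work in $\cM$ and fix $\beta$. For each $\alpha'<\alpha$, $\Sigma_1$ induction on $\nu$ shows that there is $\lambda$ with $(\Phi^\lambda_{\alpha'})^\nu(\beta)<\lambda$. Here the totality of $\Phi_{\alpha'}$ is used at successors, and $\Sigma_1\Coll$ at limits. By $\Sigma_1\Coll$ again, there is a single $\lambda>\beta+1$ that works for $\nu=\beta+3$ and all $\alpha'<\alpha$. Then $\Phi^{\lambda+1}_\alpha(\beta) \leq \lambda$.
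\end{proof}

\begin{lemma} \label{Th:Split}
The following is provable in $\KP$. Suppose that $\Phi^\lambda_\alpha(\beta) \leq \eta<\lambda$ and $\alpha'<\alpha$. Let $f$ be either
\begin{itemize}
\item[(a)] a non-decreasing function from some $\mu \leq \beta$ to $\lambda+1$, or
\item[(b)] a non-increasing function from $\lambda+1$ to $\beta$.
\end{itemize}
Then there are $\beta<\beta'<\eta'<\eta$ with $\Phi^\lambda_{\alpha'}(\beta') \leq \eta'$ such that, in case (a), no value of $f$ lies strictly between $\beta'$ and $\eta'$, and, in case (b), $f(\beta')=f(\eta')$.
\end{lemma}

\begin{proof}
For $\nu \leq \beta+1$, let $\gamma_\nu=(\Phi^\lambda_{\alpha'})^{1+\nu}(\beta)$. These ordinals increase strictly and lie strictly between $\beta$ and $\eta$. We claim that $\beta'=\gamma_\nu$ and $\eta'=\gamma_{\nu+1}$ work for some $\nu \leq \beta$. Suppose not. In case (a), sending $\nu$ to the least $\xi$ with $\gamma_\nu<f(\xi)<\gamma_{\nu+1}$ gives a strictly increasing map from $\beta+1$ to $\beta$, which is impossible. In case (b), $\nu \mapsto f(\gamma_\nu)$ is a strictly decreasing map from $\beta+2$ to $\beta$. This contradicts $\textsf{Set}\Fnd$ if $\beta$ is infinite, and the pigeonhole principle if $\beta$ is finite.
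\end{proof}

For a transitive set $d$, define
\[
S_0=\emptyset, \qquad S_{\beta+1}=\mathsf{Def}(S_\beta) \cup \{x \in d \mid \rho(x) \leq \beta\},
\]
with unions at limits. Each $S_\beta$ is transitive, its ordinals are those below $\beta$, and it contains every $x \in d$ of rank less than $\beta$. Moreover $S_\beta \in S_{\beta+1}$, and every member of $S_\beta$ is a subset of $S_\xi$ for some $\xi<\beta$.

\begin{definition}
The {\bf frame} $\mathfrak{F}(d,\lambda)$ is the structure $\langle S_{\lambda+4}, \in \rangle$ expanded by a constant for $\lambda$ and by the graphs of $\beta \mapsto S_\beta$ and $\langle \alpha,\beta \rangle \mapsto \Phi^\lambda_\alpha(\beta)$ for $\alpha,\beta \leq \lambda$. A {\bf law} is a sentence that $\KP$ proves to be true in every frame.
\end{definition}

The laws include \textsf{Extensionality}, \textsf{Foundation} for the language of frames, the stated properties of $S_\beta$ and $\Phi^\lambda_\alpha$ for the fixed $\lambda$, the scheme saying that definable subsets of $S_\beta$ are in $S_{\beta+1}$, and Lemma \ref{Th:Split} for definable functions $f$. They also say that the range of a definable non-increasing function from $\lambda+1$ to $\lambda+1$ is in bijection with a natural number. The four extra levels are there to ensure that this bijection lies in the frame. Fix a primitive recursive enumeration $\psi_0,\psi_1,\ldots$ of the laws.

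\begin{lemma} \label{Th:Cover}
Let $\cM$ be a countable ill-founded model of $\KP$. There is a countable model $\cK$ of the laws that end extends $\cM$, and there are ordinals $\alpha,\beta<\lambda$ of $\cK$, such that $\alpha$ is nonstandard, $M \subseteq S_\beta^*$ and $\cK \models \Phi^\lambda_\alpha(\beta)<\lambda$.
\end{lemma}

\begin{proof}
We begin by setting up a proof system inside $\cM$. Add to the language of frames a constant $\bar{a}$ for each set $a$, and constants $b_i$ and $c_i$ for each natural number $i$. Let $k$ be a natural number or $\omega$. The {\bf $k$-axioms} are:
\begin{itemize}
\item $\psi_j$, for $j<k$;
\item $\bar{a} \in \bar{a}'$ if $a \in a'$, and $\bar{a} \neq \bar{a}'$ if $a \neq a'$;
\item $\bar{a} \in S_{\bar{\beta}}$ if $\rho(a)<\beta$, and $\Phi^\lambda_{\bar{\alpha}}(\bar{\beta})=\bar{\eta}$ if $\Phi_\alpha(\beta)=\eta$;
\item $\bar{\beta} \in \lambda$, $\bar{\beta} \in b_i$ and $b_i \in \lambda$, for all ordinals $\beta$ and all $i$.
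\end{itemize}
A finite set of sentences $\Gamma$ is the conclusion of the following rules:
\begin{itemize}
\item[(R1)] with no premises, if $\Gamma$ is inconsistent in first-order logic;
\item[(R2)] with premises $\Gamma \cup \{\psi\}$ and $\Gamma \cup \{\neg\psi\}$, for any sentence $\psi$;
\item[(R3)] with premise $\Gamma \cup \{\psi\}$, where $\psi$ is a $k$-axiom, or is $\exists x\, \phi(x) \Rightarrow \phi(c_i)$ with $c_i$ not occurring in $\Gamma$ or $\phi$;
\item[(R4)] with premises $\Gamma \cup \{c_i=\bar{a}'\}$ for all $a' \in a$, if the sentence $c_i \in \bar{a}$ is in $\Gamma$.
\end{itemize}
A {\bf $k$-refutation} is a function $r$ from a set of finite sets of sentences to the ordinals such that each member of $\mathsf{dom}(r)$ is the conclusion of a rule whose premises are in $\mathsf{dom}(r)$ and have smaller values. We call $\Gamma$ {\bf $k$-refutable} if it is in the domain of some $k$-refutation. This is a $\Sigma_1$ property of $k$ and $\Gamma$. We need three facts.

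\emph{Closure.} If all premises of a rule are $k$-refutable, then so is its conclusion. Indeed, $\Sigma_1\Coll$ gives a set of refutations whose domains between them contain the premises. Their pointwise minimum, on the union of their domains, is a refutation. If the conclusion is missing from its domain, add it with a large value.

\emph{Substitution.} If $b_i$ does not occur in $\Gamma$ and $\Gamma \cup \{b_i \in c_j\}$ is $k$-refutable, then so is $\Gamma \cup \{\bar{\gamma} \in c_j\}$ for some ordinal $\gamma$. To see this, take $\gamma$ above every ordinal named in the refutation, and replace $b_i$ by $\bar{\gamma}$ throughout. If several sets become equal, keep the least of their values. This preserves axioms and rules.

\emph{Soundness.} Suppose that $k$ is standard, and let $r$ be a $k$-refutation. Let $d=\mathsf{TC}(\{r\})$, which contains every set named in $r$, and let $\lambda>\rho(d)$. In $\mathfrak{F}(d,\lambda)$, interpret $\bar{a}$ as $a$ for $a \in d$, and interpret each $b_i$ as $\rho(d)$. All $k$-axioms occurring in $r$ are then true. It follows that no member of $\mathsf{dom}(r)$ is true under any assignment to the constants $c_i$. For otherwise, by $\Delta_1\Sep$, there is such a member with least value, and inspection of the rules shows that one of its premises is another.

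Now work in the metatheory. Suppose that $k$ exceeds every standard natural number, and that $\Gamma_0$ is a finite set of standard sentences that is not $k$-refutable in $\cM$. Here a standard sentence may contain any of the constants $\bar{a}$, and the $b_i$ and $c_i$ for standard $i$. Since $M$ is countable, Closure allows us to build a chain $\Gamma_0 \subseteq \Gamma_1 \subseteq \cdots$ of such sets whose union
\begin{itemize}
\item decides every standard sentence, contains every standard $k$-axiom and has the $c_i$ as Henkin witnesses;
\item contains $c_i=\bar{a}'$ for some $a' \in a^*$ whenever it contains $c_i \in \bar{a}$;
\item contains, for each $j$, either $b_i \in c_j$ for some $i$, or $\bar{\gamma} \notin c_j$ for some ordinal $\gamma$.
\end{itemize}
The last clause uses Substitution and (R2). By (R1), the union is consistent. Let $\cK$ be its term model, and identify $a$ with $\bar{a}$. Then $\cK$ is a countable end extension of $\cM$ that satisfies $\Gamma_0$ and the laws. Each $b_i$ is a new ordinal, that is, one not in $M$. By the last clause there is no least new ordinal. Also, $M \subseteq S_\beta^*$ for every new ordinal $\beta \leq \lambda$. It remains to choose $k$ and $\Gamma_0$, and to find a nonstandard $\alpha$ and a new $\beta$ with $\Phi^\lambda_\alpha(\beta)<\lambda$.

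\emph{Case 1: $\cM$ has a nonstandard natural number.} Let $P(k)$ be the $\Sigma_1$ statement that $\{\Phi^\lambda_{\bar{k}}(b_0)<\lambda\}$ is $k$-refutable. For standard $k$ this is false: by Lemma \ref{Th:Total} we may apply Soundness with $\lambda>\Phi_k(\rho(d))$. Suppose that $P(k)$ held for all nonstandard natural numbers $k$, and let $m$ be one of them. Then $\Sigma_1$ induction would give $P(m-j)$ for all $j \leq m$, and hence $P(0)$. So $P(k)$ fails for some nonstandard $k$. Build $\cK$ using this $k$ and $\Gamma_0=\{\Phi^\lambda_{\bar{k}}(b_0)<\lambda\}$, and take $\alpha=k$ and $\beta=b_0$.

\emph{Case 2: all natural numbers of $\cM$ are standard.} Since $\cM$ is ill-founded, it has a nonstandard ordinal $\alpha^\dagger$, and so it is an $\omega$-model. By Soundness, $\emptyset$ is not $\omega$-refutable. Build $\cK$ using $k=\omega$ and $\Gamma_0=\emptyset$. In $\cK$, for $\beta \leq \lambda$, let $g(\beta)$ be the least $\alpha<\alpha^\dagger$ with $\Phi^\lambda_\alpha(\beta)=\lambda$, or $\alpha^\dagger$ if there is none. Then $g$ is non-increasing and $g(\lambda)=0$. By Lemma \ref{Th:Total}, $g(\beta)$ is nonstandard for every $\beta \in M$. The range of $g$ is finite in $\cK$, and therefore really finite. So the class of $\beta$ for which $g(\beta)$ is standard is definable in $\cK$ with parameters, and it has a least element $\beta^\dagger$. This is a new ordinal. Take a new $\beta<\beta^\dagger$ and a nonstandard $\alpha<g(\beta)$.
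\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Positive}]
Let $\cM$ be a countable model of $\KP$. If $\cM$ is well-founded, then it is isomorphic to an admissible set. In this case apply the Barwise Compactness Theorem \cite[III.5.6]{bar75} to $\KP+\textsf{Foundation}$, the infinitary diagram of $\cM$ and the sentences $\bar{a} \in c$ for $a \in M$. So assume that $\cM$ is ill-founded, and let $\cK$, $\alpha_0$ and $\beta_0$ be given by Lemma \ref{Th:Cover}. Let $\eta_0=\Phi^\lambda_{\alpha_0}(\beta_0)$.

List the functions that are definable with parameters in $\cK$ as $f_0,f_1,\ldots$, with each occurring infinitely often. We define nonstandard ordinals $\alpha_m$, and ordinals
\[
\beta_0<\beta_1<\cdots<\eta_1<\eta_0 \quad \textrm{with} \quad \Phi^\lambda_{\alpha_m}(\beta_m) \leq \eta_m.
\]
At stage $m$, choose a nonstandard $\alpha_{m+1}<\alpha_m$. If $f_m$ satisfies (a) or (b) of Lemma \ref{Th:Split} with $\beta=\beta_m$, apply that lemma to $f_m$ to obtain $\beta_{m+1}$ and $\eta_{m+1}$. Otherwise apply it to the empty function.

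Let $J$ be the set of ordinals of $\cK$ that lie below some $\beta_m$. Then $J$ has no greatest element and contains no $\eta_m$. For each $\gamma \leq \lambda$, the function $\{\langle 0,\gamma \rangle\}$ is treated at some stage, so either $\gamma \in J$ or $\gamma \geq \eta_m$ for some $m$. Hence there is no least ordinal outside $J$. Let $\cN$ be the $\in$-substructure of $\cK$ on
\[
N=\bigcup_{\beta \in J} S_\beta^*.
\]
Then $\cK$ end extends $\cN$, and $\cN$ covers $\cM$ because $S_{\beta_0} \in N$. The properties of the sets $S_\beta$ give \textsf{Extensionality}, \textsf{Emptyset}, \textsf{Pair}, \textsf{Union} and $\Delta_0\Sep$ in $\cN$. Let $\phi(x,y)$ be a $\Delta_0$-formula with parameters from $N$, and call $y$ a witness for $x$ if $\cK \models \phi(x,y)$.

\emph{$\Delta_0\Coll$.} Suppose that every member of $a \in N$ has a witness in $N$. Every $\eta \leq \lambda$ outside $J$ has the property that all members of $a$ have witnesses in $S_\eta$. So the least $\eta$ with this property is in $J$, and $S_\eta \in N$.

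\emph{$\Pi_1\Fnd$.} Suppose that $\mu \in J$ and some member of $S_\mu$ has no witness in $N$. For $\xi \leq \mu$, let $f(\xi)$ be the least $\eta<\lambda$ such that all members of $S_\xi$ have witnesses in $S_\eta$, or $\lambda$ if there is none. By the previous paragraph, $f(\xi) \in J$ if and only if all members of $S_\xi$ have witnesses in $N$. The function $f$ is non-decreasing, so it is treated under (a) at some stage $m$. Therefore
\[
\{\xi \leq \mu \mid f(\xi) \notin J\}=\{\xi \leq \mu \mid f(\xi)>\beta_{m+1}\}.
\]
This class contains $\mu$ and is definable in $\cK$, so it has a least element $\xi$. Take $x \in S_\xi^*$ with no witness in $N$. Since $x \subseteq S_{\xi'}$ for some $\xi'<\xi$, every member of $x$ has a witness in $N$.

\emph{$\Sigma_1\Fnd$.} Suppose that $\mu \in J$ and some member of $S_\mu$ has a witness in $S_\mu$. For $\eta \leq \lambda$, let $g(\eta)$ be the least $\xi \leq \mu$ such that some member of $S_\xi$ has a witness in $S_{\max(\eta,\mu)}$. The function $g$ is non-increasing, so it is treated under (b) at some stage. Hence there are $m$ and $\xi$ with $\beta_m>\mu$ and $g(\beta_m)=g(\eta_m)=\xi$. Take $x \in S_\xi^*$ with a witness in $S_{\beta_m}$. Since $x \subseteq S_{\xi'}$ for some $\xi'<\xi$, no member of $x$ has a witness in $S_{\eta_m}$, and $N \subseteq S_{\eta_m}^*$.

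So $\cN \models \KP+\Sigma_1\Fnd$.
\end{proof}

We do not know whether, for $n \geq 1$, every countable model of $\KP+\Pi_n\Coll+\Pi_{n+1}\Fnd$ is covered by a $\Sigma_n$-elementary end extension satisfying the same theory.

\section{Foundation without transitive containment} \label{sec:zambella}

In the presence of $\mathsf{TCo}$, the theory $\KP_-$ proves $\Delta_0\Fnd$. Zambella \cite{zam98} shows that $\KP_-$ alone proves foundation for quantifier-free formulae, and asks whether this extends to $\Delta_0$-formulae. McKenzie \cite{mck26} shows that $\KP_-+\textsf{Infinity}+\textsf{Powerset}+\mathsf{AC}$ does not prove $\mathsf{TCo}$. Another union along a cut strengthens this result and answers Zambella's question.

\begin{theorem}
The theory $\KP_-+\textsf{Infinity}+\textsf{Powerset}+\mathsf{AC}$ does not prove $\Delta_0\Fnd$, even for formulae without parameters.
\end{theorem}

\begin{proof}
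Let $\mathcal{V}$ be an elementary extension of $\langle V_{\omega \cdot \omega}, \in \rangle$ with a nonstandard natural number $e$. Work in $\mathcal{V}$, and write $\iota(y)=\{y\}$. For $j,k<e$, define
\[
z_0=\emptyset, \quad z_{j+1}=\{\iota^m(z_j) \mid m \in \omega\}, \qquad P_0=\omega, \quad P_{k+1}=P_k \cup \mathcal{P}(P_k) \cup z_{e-k}.
\]
No $z_j$ is a singleton, and every member of $P_k$ is a subset of $P_{k+1}$.

Let $\cM$ be the substructure of $\mathcal{V}$ on the union of the $P_k^*$ for standard $k$. Then $\mathcal{V}$ end extends $\cM$, and a set of $\mathcal{V}$ is in $M$ exactly when it is a subset of $P_k$ for some standard $k$. This gives all of the required axioms other than $\Delta_0\Coll$. Suppose that $\cM \models (\forall x \in a)\exists y\, \psi(x,y)$, where $\psi$ is $\Delta_0$. In $\mathcal{V}$, the statement $(\forall x \in a)(\exists y \in P_k)\, \psi(x,y)$ holds for all nonstandard $k \leq e$. So the least $k$ for which it holds is standard, and $P_k \in M$.

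Let $\phi(x)$ be the $\Delta_0$-formula saying that $x$ is closed under $\iota$ and has a member that is not a singleton. For standard $k$, the set $z_{e-k}$ is in $M$ and satisfies $\phi$. We claim that if $y$ is not a singleton, $k$ is standard, $m \geq k+2$ and $\iota^m(y) \in P_k$, then $y=z_{e-i-1}$ for some $i<k$. For $k=0$ the hypothesis is impossible, since the only singleton in $\omega$ is $\{\emptyset\}$. Suppose that $\iota^m(y) \in P_{k+1}$ with $m \geq k+3$. If $\iota^m(y)$ or $\iota^{m-1}(y)$ is in $P_k$, use induction on $k$. Otherwise $\iota^m(y)=\iota^l(z_{e-k-1})$ for some $l$. As neither $y$ nor $z_{e-k-1}$ is a singleton, they are equal. This proves the claim.

Now let $x \in M$ satisfy $\phi$. Choose a standard $k$ with $x \subseteq P_k$, and $y \in x$ that is not a singleton. Then $\iota^{k+2}(y) \in P_k$, so $y$ satisfies $\phi$ by the claim. Therefore the class defined by $\phi$ in $\cM$ is nonempty and has no $\in$-minimal element.
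\end{proof}

\begin{thebibliography}{Mat01}

\bibitem[Bar]{bar75} Barwise, J. {\it Admissible Sets and Structures}. Springer-Verlag. 1975.

\bibitem[Che]{che25} Chen, J. ``Characterizing fragments of collection in set theory by model-theoretic properties''. arXiv:2504.16901.

\bibitem[EM21]{em21} Enayat, A. and McKenzie, Z. ``Initial self-embeddings of models of set theory''. {\it The Journal of Symbolic Logic}. Vol. 86. 2021. arXiv:1906.02873.

\bibitem[EM22]{em22} Enayat, A. and McKenzie, Z. ``End extending models of set theory via power admissible covers''. {\it Annals of Pure and Applied Logic}. Vol. 173. No. 8. 2022.

\bibitem[FGK]{fgk19} Friedman, S.-D., Gitman, V. and Kanovei, V. ``A model of second-order arithmetic satisfying AC but not DC''. {\it Journal of Mathematical Logic}. Vol. 19. 2019.

\bibitem[FLW]{flw16} Friedman, S.-D., Li, W. and Wong, T. L. ``Fragments of Kripke-Platek set theory and the metamathematics of $\alpha$-recursion theory''. {\it Archive for Mathematical Logic}. Vol. 55. 2016. pp 899--924.

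\bibitem[Gos]{gos80} Gostanian, R. ``Constructible models of subsystems of ZF''. {\it The Journal of Symbolic Logic}. Vol. 45. 1980. pp 237--250.

\bibitem[HW]{hw02} Hirschfeldt, D. R. and White, W. M. ``Realizing levels of the hyperarithmetic hierarchy as degree spectra of relations on computable structures''. {\it Notre Dame Journal of Formal Logic}. Vol. 43. 2002.

\bibitem[KL]{kl20} Kanovei, V. and Lyubetsky, V. ``On the $\Delta^1_n$ problem of Harvey Friedman''. {\it Mathematics}. Vol. 8. 2020.

\bibitem[Kau]{kau81} Kaufmann, M. ``On existence of $\Sigma_n$ end extensions''. {\it Logic Year 1979--80}. Lecture Notes in Mathematics. Vol. 859. Springer-Verlag. 1981. pp 92--103.

\bibitem[KM]{km68} Keisler, H. J. and Morley, M. ``Elementary extensions of models of set theory''. {\it Israel Journal of Mathematics}. 1968. pp 49--65.

\bibitem[KiP]{kp77} Kirby, L. A. S. and Paris, J. B. ``Initial segments of models of Peano's axioms''. {\it Set Theory and Hierarchy Theory V}. Lecture Notes in Mathematics. Vol. 619. Springer-Verlag. 1977.

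\bibitem[Mat]{mat01} Mathias, A. R. D. ``The strength of Mac Lane set theory''. {\it Annals of Pure and Applied Logic}. Vol. 110. 2001. pp 107--234.

\bibitem[M24]{mck24} McKenzie, Z. ``Partially-elementary end extensions of countable models of set theory''. arXiv:2406.18341.

\bibitem[M25]{mck25} McKenzie, Z. ``The set-theoretic Kaufmann-Clote question''. arXiv:2507.01176.

\bibitem[M26]{mck26} McKenzie, Z. ``On a slight weakening of Kripke-Platek Set Theory''. arXiv:2608.23398.

\bibitem[PK]{pk78} Paris, J. B. and Kirby, L. A. S. ``$\Sigma_n$-collection schemas in arithmetic''. {\it Logic Colloquium '77}. North-Holland. 1978. pp 199--209.

\bibitem[Rat]{rat20} Rathjen, M. ``Power Kripke-Platek set theory and the axiom of choice''. {\it Journal of Logic and Computation}. Vol. 30. 2020. arXiv:1801.01897.

\bibitem[Res]{res87} Ressayre, J.-P. ``Mod\`{e}les non standard et sous-syst\`{e}mes remarquables de ZF''. {\it Mod\`{e}les non standard en arithm\'{e}tique et th\'{e}orie des ensembles}. Publications Math\'{e}matiques de l'Universit\'{e} Paris VII. Vol. 22. 1987. pp 47--147.

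\bibitem[Sac]{sac90} Sacks, G. E. {\it Higher Recursion Theory}. Springer-Verlag. 1990.

\bibitem[Zam]{zam98} Zambella, D. ``Foundation versus induction in Kripke-Platek set theory''. {\it The Journal of Symbolic Logic}. Vol. 63. 1998.

\bibitem[Zar]{zar96} Zarach, A. M. ``Replacement $\nrightarrow$ Collection''. {\it G\"{o}del '96}. Lecture Notes in Logic. Vol. 6. Springer-Verlag. 1996.

\end{thebibliography}

\end{document}
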